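\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\numberwithin{equation}{section}
\newcommand{\GC}{\mathbf G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[The smallest non-Steinberg PIM's]{The smallest non-Steinberg projective indecomposable modules for Chevalley groups in defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every quasi-simple Chevalley group $G$ in characteristic $p$, twisted or not, we find the least dimension of a projective indecomposable module other than the Steinberg module. With two exceptions it is $N|G|_p$ or $(N-1)|G|_p$, where $N$ is the least size of a Weyl group orbit of non-zero weights. This sharpens a theorem of Zalesski and proves his conjecture for classical groups. We list all modules of this dimension, except for groups of BN-pair rank two over a prime field. We also replace Ballard's lower bound by a count of Weyl group elements with prescribed descents.
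\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $F$ an algebraically closed field of characteristic $p$. The dimension of a projective indecomposable $FG$-module $\Phi$, a PIM for short, is a multiple of $|G|_p$, and we write $c_\Phi=\dim\Phi/|G|_p$. If $G$ is a Chevalley group in characteristic $p$, the Steinberg module $St$ has $c_{St}=1$. Most other PIM dimensions are unknown; see \cite{Hu} for a survey. This paper determines
$$m(G)=\min\{c_\Phi:\Phi\not\cong St\}.$$

Ballard \cite{Ba} bounded $c_\Phi$ from below by the size of a Weyl group orbit of characters of a finite torus. Malle and Weigel \cite{MW} decided when the 1-PIM, the projective cover of the trivial module, has $c_\Phi=1$. The closest earlier work is that of Zalesski \cite{Z1}. His main theorem gives $m(G)>1$ for quasi-simple $G$ other than $SL(2,p)$ and $SL(3,2)$. He also obtained $m(G)\geq r$ in types $A_r$ $(r\geq4)$ and $E_r$, and $m(G)\geq r-1$ in type $D_r$. He conjectured that $m(G)\geq r-1$ for all classical groups of rank $r$. The later papers \cite{PZ,MZ} concern characters of degree $|G|_p$. Upper bounds for classical groups come from the tensor product of $St$ with the natural module, studied by Lusztig and Tsushima \cite{Ts}.

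Let $G=\GC^{Fr}$, where $\GC$ is a simple simply connected algebraic group and $Fr$ is a Steinberg endomorphism with parameter $q$. The Suzuki and Ree groups are included; for them $q^2$ is an odd power of $p$. Let $W$ be the Weyl group of $\GC$, and $N$ the least size of a $W$-orbit of non-zero weights:
$$\begin{array}{c|ccccccc}
\GC&A_r&B_r,\ C_r,\ D_r&G_2&F_4&E_6&E_7&E_8\\ \hline
N&r+1&2r&6&24&27&56&240
\end{array}$$
Here $r\geq3$ for $B_r$, $r\geq2$ for $C_r$ and $r\geq4$ for $D_r$.

\begin{theo}\label{main}
Let $G$ be a quasi-simple Chevalley group. We have $m(SL(3,2))=1$ and $m(Sp(4,3))=2$. For every other $G$ we have $m(G)=N-1$ if

$(a)$ $q=p$ and $G$ is of type $A_r$, $C_r$, $D_r$, ${}^2D_r$, $E_6$ or $E_7$, or

$(b)$ $q=2$ and $G$ is of type $B_r$, $F_4$ or $E_8$,

\noindent and $m(G)=N$ otherwise.
\end{theo}

The conjecture of \cite{Z1} follows in every rank. For $E_8(q)$ the bound $8$ of \cite{Z1} becomes the exact value, which is $240$, or $239$ if $q=2$.

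Let $\si=(Fr-1)\rho$ be the highest weight of $St$, and $\Delta(G)$ the set of dominant weights $\lam$ with $\si-\lam$ dominant. The simple $\GC$-modules $V_\lam$ with $\lam\in\Delta(G)$ restrict to the simple $FG$-modules. Let $\Phi_\lam$ be the PIM with socle $V_\lam$, and $c(\lam)=c_{\Phi_\lam}$. Call a fundamental weight $\om$ {\it minimal} if $|W\om|=N$. Call a weight {\it small} if it equals $yp^j\om$, where $\om$ is minimal, $j\geq0$, $1\leq y<p$, and $y\langle\om,\al^\vee\rangle\leq p$ for all roots $\al$.

\begin{theo}\label{class}
Let $G$ be quasi-simple and $\lam\in\Delta(G)$.

$(1)$ If $\si-\lam=yp^j\om$ is small, then $c(\lam)=N-1$ when $\si-\lam=(Fr-1)\om$, and $c(\lam)=N$ otherwise.

$(2)$ Suppose that $G$ is not a group of BN-pair rank $2$ with $q=p$. If $\lam\neq\si$ and $c(\lam)=m(G)$, then either $\si-\lam$ is small, or $G=SL(4,2)$ and $\dim V_\lam=4$. In the latter case $c(\lam)=3=m(G)$.
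\end{theo}

For the groups excluded in (2) we find $m(G)$, but do not list all PIM's attaining it.

The proofs start from a bound valid for each individual PIM. Let $I$ be the set of $Fr$-orbits on the nodes of the Dynkin diagram. It indexes the Coxeter generators $s_a$ of $W_0=W^{Fr}$. Let $D(w)\subseteq I$ be the right descent set of $w\in W_0$. Let $Z=Z(\lam)$ be the set of orbits on which all coordinates of $\lam$ vanish, and $S=S(\lam)$ the set of orbits on which some coordinate of $\si-\lam$ is non-zero.

\begin{theo}\label{desc}
For every Chevalley group $G$ and every $\lam\in\Delta(G)$,
$$c(\lam)\geq d(\lam):=|\{w\in W_0:\ Z\subseteq D(w)\subseteq S\}|.$$
\end{theo}

This contains Ballard's bound. For non-twisted groups with $q=2$ that bound is always $1$, whereas $d(\lam)$ is the size of a descent class. We also obtain a formula for all PIM dimensions of the Ree groups ${}^2G_2(q)$; see \eqref{ree}.

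\medskip
{\bf Notation}. Roots and weights are numbered as in Bourbaki. We write $R$ for the root system, $X$ for the weight lattice, $H^0(\nu)$ for the dual Weyl module and $\chi(\nu)$ for its character. Composition multiplicities are denoted by $[M:V]$.

Let $B=TU$ be a Borel subgroup of $G$; characters of $T$ are identified with $X/(Fr-1)X$. The BN-pair rank is $l=|I|$. For $K\subseteq I$ we have the parabolic subgroup $P_K=L_KU_K$, its opposite $P_K^-$, and $W_K\leq W_0$. The semisimple part $G_K$ of $L_K$ is a direct product of Chevalley groups. A subscript $K$, as in $c_K(\lam)$, refers to this group. For $a\in I$ put $n_a=|W_0:W_{I\setminus\{a\}}|$.

Put $M(\theta)=\Ind_{B^-}^G\theta$. Throughout, $\mu=\si-\lam$. We set $\delta=1$ if $\lam|_T=1$, and $\delta=0$ otherwise. Finally, $m_0(G)=N-1$ in cases $(a)$ and $(b)$ of Theorem \ref{main}, and $m_0(G)=N$ otherwise.

\section{The methods}

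\subsection{Summands of $1_U^G$} Each simple module $V_\lam$ is the socle of one indecomposable summand $Y_\lam$ of $1_U^G$, and $Y_\lam$ embeds in $\Phi_\lam$. This gives Theorem \ref{desc}. The modules $Y_\lam$ are well known: see Sawada \cite{Sa}, Tinberg \cite{Ti}, who found their dimensions, and Sin \cite{Si}, who studied them by inclusion--exclusion. Slepian's inequality then shows that $d(\lam)\leq N$ only for $\lam=0,\si$ and for two families attached to end nodes.

\subsection{Parabolic descent} The parabolic descent of \cite{MW,Z1} gives $c(\lam)\geq c_K(\lam)$. Applied to all of $Y_\lam$, and not just to its socle, it shows that the excess $c(\lam)-d(\lam)$ also descends, usually with a multiplicity. Together with the groups of rank one and the Chastkofsky--Jantzen formula, this handles the two families.

\subsection{The 1-PIM} Here $d(0)=1$, so another argument is needed. We locate trivial composition factors in principal series modules. For $q>2$ they come in Weyl group orbits. For $q=2$ a parity argument triples the bound obtained by parabolic descent.

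\section{Preliminaries}

\begin{lemma}\label{std}
Let $K\subseteq I$.

$(1)$ $\Phi_\lam^{U_K}$ is a projective $L_K$-module, and $V_\lam^{U_K}$ is simple. Simple modules and PIM's of $L_K$ remain so on restriction to $G_K$.

$(2)$ The multiplicity of $\theta$ in the $T$-module $\Phi_\lam^U$ is $[M(\theta):V_\lam]$. It is constant on $W_0$-orbits, and $c(\lam)=\dim\Phi_\lam^U=[1_U^G:V_\lam]$.

$(3)$ $c(\lam)=\sum_V[\Ind_{P_K}^GV:V_\lam]\,c_V$, where $V$ runs over the simple $L_K$-modules and $c_V$ belongs to the PIM of $V$. In particular, $c(\lam)\geq c_K(\lam)$.
\end{lemma}

\pf For (1) see \cite[Lemmas 2.1, 3.3, 3.14]{Z1}. The character of a Harish-Chandra induced module does not depend on the parabolic subgroup. So (2) follows from Frobenius reciprocity, and (3) follows from (2) by transitivity of induction. \epf

\begin{lemma}[\cite{Sr}]\label{sl2}
Let $G=SL(2,p^g)$, and suppose that $\mu$ has $k\geq1$ non-zero $p$-adic digits. Then $c(\lam)=2^k$ if $\lam\neq0$, and $c(0)=2^g-1$. In both cases $c(\lam)-d(\lam)=2^k-2$.
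\end{lemma}

The simplicity of the socle in the next lemma goes back to Wong \cite{Wo}.

\begin{lemma}\label{wong}
Let $q=p$ and $\nu\in\Delta(G)$. Then $H^0(\nu)$ has simple $G$-socle $V_\nu$, and it embeds in $\Ind_{P_K^-}^GH_K^0(\nu)$ for every $K$. Moreover, $\bigoplus_{\nu|_T=\theta}H^0(\nu)$ embeds in $M(\theta)$.
\end{lemma}

\pf Let $v$ be a highest weight vector of a Weyl module with $p$-restricted highest weight, and let $\mathfrak u=\operatorname{Lie}\mathbf U^-$. The $\mathfrak u$-submodule generated by $v$ is stable under the divided powers of the negative simple root vectors, because those of degree at least $p$ kill $v$. So it is the whole module.

Filter $\mathbf U^-$ and the module by height. The $Fr$-fixed points span each layer of $\mathbf U^-$, and they lift to $U^-$. If $u$ is such a lift, then $u-1$ acts as the corresponding element of $\mathfrak u$ plus deeper terms. Hence $v$ generates the module under $U^-$ as well.

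Dually, $H^0(\nu)$ has a one-dimensional space of $U^-$-fixed vectors, so its socle is simple. The maps given by Frobenius reciprocity are injective on the socles, which are multiplicity-free. \epf

Let $\Sigma(\nu)$ be the Jantzen sum of $H^0(\nu)$ \cite[II.8.19]{J2}. The simple $\GC$-modules occurring in it are the composition factors of $H^0(\nu)$ other than $V_\nu$. We record the values needed below. If $p$ is at least the Coxeter number $h$, and $\al_0$ is the highest short root, then
\begin{equation}\label{s0}\Sigma((p-h+1)\al_0)=\chi(0).\end{equation}
In type $D_4$ we have $\Sigma(4\om_1)=\chi(0)$ for $p=5$, while for $p=3$
$$\Sigma(\rho)=\sum_{\{i,j\}\subset\{1,3,4\}}\chi(2\om_i+2\om_j)+2\chi(\om_1+\om_3+\om_4)+\chi(\om_2)+\chi(0).$$
In type $G_2$, with $\om_1$ short, write $\Sigma_{ij}$ and $\chi_{ij}$ for the weight $i\om_1+j\om_2$. Then
\begin{align*}
p=3:\quad&\Sigma_{01}=\chi_{10},\quad\Sigma_{11}=\chi_{01}+\chi_{10}+\chi_{00},\quad\Sigma_{02}=\chi_{11}-\chi_{01}+\chi_{00};\\
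p=5:\quad&\Sigma_{02}=0,\quad\Sigma_{31}=\chi_{02},\quad\Sigma_{50}=\chi_{31}-\chi_{02},\quad\Sigma_{41}=\chi_{50}+\chi_{31},\\
&\Sigma_{42}=\chi_{41}-\chi_{50}+\chi_{02},\quad\Sigma_{33}=\chi_{42}-\chi_{41}+\chi_{50}+\chi_{00};\\
p\geq5:\quad&\Sigma_{2,p-3}=\chi_{p-1,0}+\chi_{p-4,1}.
\end{align*}
These formulas give the following.

\begin{lemma}\label{sum}
$H^0(\nu)$ has a trivial composition factor for the weight in \eqref{s0}, and for
$$(\GC,p,\nu)=(D_4,3,\rho),\ (D_4,5,4\om_1),\ (G_2,3,\rho),\ (G_2,3,2\om_2),\ (G_2,5,3\rho).$$
In type $G_2$ with $p\geq5$, the module $V_{(p-1)\om_1}$ is a composition factor of $H^0(2\om_1+(p-3)\om_2)$.
\end{lemma}

We use three decomposition matrices from \cite{JLPW}. For $SL(4,2)\cong A_8$, the non-projective simple modules have dimensions $1,4,4,6,14,20,20$, and $c=7,3,3,5,5,3,3$ respectively. For $Sp(4,3)$ we have $c(0)=2$. For $PSU(4,3)$, the non-trivial irreducible $3$-Brauer degrees not exceeding $21$ are $15$ and $19$.

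\section{Lower bounds for PIM dimensions}

The module $1_U^G$ is a direct sum of indecomposable modules $Y_\lam$ $(\lam\in\Delta(G))$, where $Y_\lam$ has socle $V_\lam$. Moreover, $M(\theta)=\bigoplus_{\lam|_T=\theta}Y_\lam$. See \cite{Sa} and \cite[Ch.~6]{CE}; the analogous statements hold for Levi subgroups.

\medskip
{\bf Proof of Theorem \ref{desc}.} As $Y_\lam$ embeds in $\Phi_\lam$, it suffices to show that $\dim Y_\lam^U=d(\lam)$. Put $\theta=\lam|_T$. The set $K=Z\cup(I\setminus S)$ consists of the $a\in I$ for which $\theta$ is trivial on $T\cap G_a$. The weights $\kappa\in\Delta(G)$ with $\kappa|_T=\theta$ correspond bijectively to the subsets $Z(\kappa)$ of $K$.

For $J\subseteq K$, the character $\theta$ extends to $P_J^-$. The module $\Ind_{P_J^-}^G\theta$ is a direct summand of $M(\theta)$, since $|P_J^-:B^-|$ is prime to $p$. By Frobenius reciprocity its socle is the sum of the $V_\kappa$ with $Z(\kappa)\supseteq J$. Taking $U$-fixed points, we get
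$$\sum_{Z(\kappa)\supseteq J}\dim Y_\kappa^U=|W_0:W_J|=|\{w:D(w)\supseteq J\}|.$$
M\"obius inversion gives $\dim Y_\lam^U=|\{w:D(w)\cap K=Z\}|=d(\lam)$. \epf

The proof shows that $\delta=1$ exactly when $Z=S$. It also shows that $d(\lam)\geq|W_0:W_K|\geq|W_0\theta|$. The last number is Ballard's bound, in the form of \cite[Proposition 4.5]{Z1}.

\begin{propo}\label{ends}
Let $l\geq2$, let $G$ not be of type ${}^2F_4$, and let $\lam\neq0,\si$. If $d(\lam)\leq N$, then there is an end node $a$ of the Coxeter diagram of $W_0$ such that
$$\mathrm{(I)}\ \ S=\{a\}\qquad\text{or}\qquad\mathrm{(II)}\ \ Z=I\setminus\{a\}.$$
In both cases $d(\lam)=n_a-\delta$.
\end{propo}

\pf The last assertion is immediate from the definition of $d$. If $l=2$, the only other possibility is $(Z,S)=(\emptyset,I)$, and then $d=|W_0|>N$.

Let $l\geq3$ and $N_0=\min_an_a$. By inspection, $N<\frac32N_0\leq2N_0-2$. Let $\beta(J)$ be the number of $w$ with $D(w)=J$. Let $C(J)$ be the set of edges of the diagram joining $J$ to its complement.

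Let $x$ be a standard Gaussian vector in the reflection representation of $W_0$. Then $\beta(J)/|W_0|$ is the probability that $\epsilon_a(\al_a,x)>0$ for all $a$, where the $\al_a$ are the unit simple roots and $\epsilon_a=-1$ exactly for $a\in J$. The correlation along an edge is positive for edges in $C(J)$, and changes sign for the others. Slepian's inequality \cite{Sl} says that orthant probabilities increase with the correlations. Hence
\begin{equation}\label{slep}C(J)\subseteq C(J')\quad\Longrightarrow\quad\beta(J)\leq\beta(J').\end{equation}
Also, factorizing $w$ with respect to $W_{I\setminus\{a\}}$ gives
\begin{equation}\label{rec}\beta(J)+\beta(J\cup\{a\})=n_a\,\beta_{I\setminus\{a\}}(J)\qquad(a\notin J).\end{equation}

Suppose that $C(J)$ is a single edge which is not pendant. We may take for $J$ the first $k\geq2$ nodes of an arm, and compute $\beta(J)$ by \eqref{rec}. In type $A_l$ we get $\binom lk\geq\binom l2$, with $l\geq4$. Types $B_l$ and $D_l$ give the same numbers as each other. These are at least $2^k\binom{l-1}k\geq4(l-1)$, with $l\geq4$: count the signed permutations with $x_1<\dots<x_{k+1}=l>x_{k+2}>\dots>x_l>0$. For $F_4,E_6,E_7,E_8$ the least values are $73,190,701,6481$. All these numbers exceed $N$.

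Suppose next that $C(J)$ consists of two pendant edges. If $l=3$, then $\beta(J)=5$ for $A_3$ and $11$ for $B_3$. If $l\geq4$, apply \eqref{rec} at one of the two end nodes $a$. The right side is at least $3n_a$, and by \eqref{slep} $\beta(J)$ is the larger term on the left. So again $\beta(J)>N$.

By \eqref{slep}, a proper non-empty set $J$ with $\beta(J)\leq N$ is therefore an end node $\{a\}$ or its complement. For these, $\beta(J)=n_a-1\geq N_0-1$. Since $2N_0-2>N$, the interval between $Z$ and $S$ contains just one proper non-empty subset of $I$. This gives (I) or (II). \epf

\section{Parabolic descent}

For an $L_K$-module $M$ with injective hull $\hat M$, put
$$e(M)=\dim\hat M^{U\cap L_K}-\dim M^{U\cap L_K}.$$
This number is non-negative and additive in $M$. Write $e(\lam)=e(Y_\lam)=c(\lam)-d(\lam)$. We use the Mackey formula
\begin{equation}\label{mackey}
(\Ind_{P_K^-}^GV)^{U_J}\cong\bigoplus_w\Ind_{L_J\cap{}^wP_K^-}^{L_J}({}^wV)^{U_J\cap{}^wL_K},
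\end{equation}
where $w$ runs over the shortest representatives of $W_J\backslash W_0/W_K$. It holds in characteristic $p$, as one sees by decomposing functions on $G$ according to double cosets.

\begin{lemma}\label{exc}
We have $e(\lam)\geq e(Y_\lam^{U_J})\geq e_J(\lam)$. If $Y_\lam^{U_J}$ has $t$ one-dimensional direct summands, then $e(\lam)\geq t(c_J(0)-1)$.
\end{lemma}

\pf The injective module $\Phi_\lam^{U_J}$ contains $Y_\lam^{U_J}$, and hence contains its injective hull. This gives the first inequality. By \eqref{mackey} with $K=\emptyset$, the module $Y_\lam^{U_J}$ is a direct sum of modules of type $Y$ for $L_J$. One of them has socle $V_\lam^{U_J}$. The rest follows from additivity. \epf

For $b\in I$ and a weight $\gamma$, put $e_b[\gamma]=e(M_b(-\gamma))$. If $\gamma$ and $\si-\kappa$ agree on $T\cap G_b$ for some $\kappa\in\Delta(G)$, then $e_b[\gamma]\geq e_b(\kappa)$.

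\begin{lemma}\label{orb}
Let $l\geq2$ and $a,b\in I$. Suppose that $S=\{a\}$, or that $Z=I\setminus\{a\}$ and $\delta=0$. Write $\mu=\sum\mu_i\om_i$ and $\mu^a=\sum_{i\in a}\mu_i\om_i$. Then
$$e(\lam)\geq\sum_\gamma e_b[\gamma],$$
summed over the $\gamma\in W_0\mu^a$ whose coordinates at $b$ are non-negative and not all zero.
\end{lemma}

\pf Put $K=I\setminus\{a\}$ and $V=V_\lam^{U_K}$. This is a linear character of $L_K$, or such a character times the Steinberg module. So $\Ind_{P_K^-}^GV$ is a summand of $M(\lam)$. Comparing socles, we find that it equals $Y_\lam\oplus St^{\oplus\delta}$.

The space $V^{U\cap L_K}$ is a line on which $T$ acts by $-\mu^a$. The weights $\gamma$ in the statement are the $w\mu^a$, where $w$ is shortest in a double coset $W_bwW_K$ of size $2|W_K|$. Such a double coset contributes $M_b(-\gamma)$ to \eqref{mackey}. The Steinberg summand contributes no excess, so Lemma \ref{exc} applies. \epf

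\section{Small weights}

Field automorphisms permute the $p$-adic digits of $\lam$ cyclically, up to graph automorphisms. So when $\mu=yp^j\om$ we may assume that $j=0$. For ${}^2F_4$ the special isogeny further reduces every small weight to $\om_4$.

\begin{lemma}\label{up}
Let $G$ be quasi-simple with $l\geq2$, and let $\mu=y\om$ be small. There is a projective module $\Psi$ of dimension $N|G|_p$ with $\Phi_\lam\oplus St^{\oplus\delta}$ as a direct summand. If $\om$ is a shortest non-zero weight, then $St$ occurs in $\Psi$ exactly $\delta$ times.
\end{lemma}

\pf Let $s(\mu)$ be the sum of the $W$-orbit of $\mu$ in the group ring of $X$. The weight $\mu$ lies in the closed fundamental alcove of $W\ltimes p\ZZ R$, so it is of least length in its orbit under that group. The weights of $V_\mu$ outside $W\mu$ are shorter than $\mu$. By the linkage principle, $V_{(p-1)\rho}\otimes V_\mu$ therefore has a direct summand with character $\chi((p-1)\rho)s(\mu)$. Tensor it with the other Steinberg factors of $V_\si$ and take the dual. We obtain a projective $FG$-module $\Psi$ with Brauer character $St\cdot\overline{s(\mu)}$.

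The multiplicity of $\Phi_\lam$ in $\Psi$ is the coefficient of $St$ in $s(\mu)\ch V_\lam$. This product is $\ch V_\si$ plus a combination of characters $\ch V_\kappa$ with $\kappa<\si$. Reducing $V_\kappa$ to $G$ by the tensor product theorem does not increase $(\kappa,\xi)$, where $\xi$ is a strictly dominant vector with $Fr\,\xi=q\xi$. So the coefficient is $1$.

The multiplicity of $St$ in $\Psi$ is the average over $w\in W$ of $(s(\mu)|_{T_w},1_{T_w})$; see \cite[Lemma 2.2]{Z2}. It therefore equals
$$|W|^{-1}\,|\{(w,\nu)\in W\times X:\ Fr\,\nu-w\nu\in W\mu\}|.$$
If $\delta=1$, then $y=q-1$ and $Fr\,\om=q\om$. In this case the $|W|$ pairs with $\nu\in W\om$ and $Fr\,\nu=qw\nu$ all belong to the set. In general $|Fr\,\nu-w\nu|\geq(q-1)|\nu|$, with equality only if $Fr\,\nu=qw\nu$. Since $y\leq q-1$, there are no other pairs when $\om$ is shortest. \epf

\begin{lemma}\label{large}
Let $G$ be non-twisted, $q=p^f$, and $\mu=y\om$ with $\om$ minimal and $1\leq y<p$. Suppose that $\mu$ is not small. Assume that $q>p$, or that $\om=\al_0$ and $G$ is not of type $C_2$. Then $c(\lam)\geq2N-1$.
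\end{lemma}

\pf Let $Q$ be the injective hull of $V_\lam$ as a $\GC_f\mathbf T$-module, where $\GC_f$ is the Frobenius kernel. Then $\ch Q=\chi(\si)\eta$, where $\eta$ is $W$-invariant, has non-negative coefficients and involves $-\mu$ \cite[II.11]{J2}. As $\mu$ is not small, $\om$ is not minuscule, and so it is a root.

There are $\gamma\in W\mu$ and a simple root $\al$ such that $n=\langle\gamma,\al^\vee\rangle$ is greater than $p$ and prime to $p$. Indeed, take $n=2y$ if $2y>p$, and $n=3y$ otherwise. Take invariants of $Q$ under the Frobenius kernel of the unipotent radical of the minimal parabolic subgroup of $\al$. The description of injective modules in rank one \cite[Ch.~9]{Hu} shows that $\eta$ is a sum of expressions
$$e^\xi\prod_{x_j\neq0}(1+e^{-x_jp^j\al}),\qquad0\leq x_j<p,\quad\langle\xi,\al^\vee\rangle\equiv\sum_{j<f}x_jp^j\pmod q.$$
So $\eta$ involves a weight $\gamma+t\al$ with $0<|t|<p$ and $t\equiv-n\pmod p$. This weight is non-zero. Its length differs from that of $\gamma$, because $t\neq-n$. Hence $\eta$ has degree at least $2N$.

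By the Chastkofsky--Jantzen formula \cite{Ch,J1}, which holds at the level of Brauer characters for all $p$,
$$\ch Q=\Phi_\lam+\sum_{\kappa\in\Delta(G)}\ \sum_{\nu\neq0}[V_\kappa\otimes V_\nu:V_{\lam+q\nu}]_{\GC}\,\Phi_\kappa,$$
with $\nu$ dominant. A non-zero term requires $(\si-\kappa)+(q-1)\nu\leq y\om$. If $q>p$ this is impossible, since $|\om|\leq\sqrt3|\nu|$ and $q-1\geq3y$.

If $q=p$, it forces $y=q-1$, $\nu=\om$ and $\kappa=\si$. In types $G_2,F_4,E_8$ this is because every non-zero dominant weight is $\geq\al_0$. In type $B_r$ it follows by comparing sums of the standard orthogonal coordinates. The resulting term has coefficient $1$. So $c(\lam)\geq2N-1$. \epf

\section{The Suzuki and Ree groups and the groups of type $A_2$}

Let $\eta=\sum n_\lam\ch V_\lam$ be a virtual Brauer character that vanishes off the identity. Then $n_\lam=\eta(1)\dim\Phi_\lam/|G|$. So if $n_\si=1$, then $n_\lam=c(\lam)$ for all $\lam$. We construct such characters as determinants. The results for $p=2$ are due to Chastkofsky and Feit \cite{CF1,CF2}. For other earlier results in type $A_2$ see \cite{Hu}.

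\begin{propo}\label{suz}
Let $q^2=p^f$ with $f\geq3$ odd.

$(1)$ Let $G={}^2B_2(q)$ and $\dim V_\lam=4^{f-k}$. Then $c(\lam)=4$ if $k=1$, $c(\lam)\geq14$ if $k=2$, and $c(\lam)\geq31$ if $k\geq3$.

$(2)$ Let $G={}^2G_2(q)$ and $\lam\neq\si$. Then $c(\lam)\geq6$, with equality exactly when $\mu$ is small.
\end{propo}

\pf Write $Fr=\tau^f$, where $\tau$ is the special isogeny. Let $x_i$ $(i\in\ZZ/f)$ be the $\tau^i$-twist of the Brauer character of degree $n=4$, respectively $n=7$. For $p=3$, let $v_i=x_i^2-2x_i-x_{i+1}-1$ be the twisted irreducible character of degree $27$. The irreducible Brauer characters are the products $\prod\phi_i$, with $\phi_i\in\{1,x_i\}$ for $p=2$ and $\phi_i\in\{1,x_i,v_i\}$ for $p=3$.

For $p=2$ we have $\Lambda^2x_i=x_{i+1}+2$. For $p=3$ we have $\Lambda^2x_i=2x_i+x_{i+1}$ and $\Lambda^3x_i=1+x_i+v_i$. Newton's identities then give, for $z_i=x_i-n$,
$$z_{i+2}=A_iz_i-B_iz_{i+1},\qquad(A_i,B_i)=\begin{cases}(x_i+4,\ 2)&p=2,\\(v_i+6x_i+12,\ 2x_i+10)&p=3.\end{cases}$$
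Let $P$ be the product of the matrices $\left(\begin{smallmatrix}0&1\\A_i&-B_i\end{smallmatrix}\right)$ for $i=f-1,\dots,0$. It fixes the vector $(z_0,z_1)$, which is non-zero at every non-identity semisimple element. So $-\det(P-1)$ vanishes off the identity. Expanding it, and using that $f$ is odd, we obtain
\begin{equation}\label{ree}
\sum_\lam c(\lam)\ch V_\lam=\prod_iA_i-\sum_E\ \prod_{i\in E}A_i\prod_{i,i+1\notin E}B_i-1.
\end{equation}
Here $E$ runs over the subsets of $\ZZ/f$ with no two consecutive elements. The coefficient of $St$ on the right is indeed $1$.

Let $\hat c(\lam)$ be the coefficient of $V_\lam$ in $\prod A_i$. Compare coefficients factor by factor. The sum over $E$ contributes at most $(u^f+u'^f)\hat c(\lam)$, where $u>0>u'$ are the roots of $t^2-\frac12t-\frac14$, respectively $t^2-\frac56t-\frac1{12}$. For odd $f\geq3$, this factor is at most $\frac12$, respectively $0.79$. Moreover, $E$ contributes only if it contains every $i$ for which $\phi_i$ has the largest possible degree.

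For $p=2$ we have $\hat c=4^k$. If $k=1$, or if $k=2$ and $f\geq5$, no $E$ contributes. If $k=2$ and $f=3$, then $c=16-2$. If $k\geq3$, then $c\geq\hat c/2-1\geq31$.

For $p=3$, if $\hat c\leq12$, then no $E$ contributes and $c=\hat c\in\{6,12\}$. The value $6$ occurs exactly for small $\mu$. Otherwise $\hat c\geq36$, and $c\geq0.21\hat c-1>6$. \epf

\begin{propo}\label{a2}
Let $q=p^f$, and let $G=SL(3,q)$ with $\epsilon=1$, or $G=SU(3,q)$ with $\epsilon=-1$. Then
$$c(0)=12^f-6^f+\epsilon\quad(p>2),\qquad c(0)=6^f-5^f\quad(p=2).$$
If $G=SU(3,q)$ and $\lam\neq0,\si$, then $c(\lam)\geq3$, with equality exactly when $\mu$ is small.
\end{propo}

\pf Let $x$ be the natural character and $h_k=\chi(k\om_1)$, which is irreducible for $k<p$. Put
$$a=h_{p-1}+3\sum_{k\leq p-2}h_k,\quad b=2h_{p-2}+3\sum_{k\leq p-3}h_k,\quad M=\begin{pmatrix}a&b\\\bar b&\bar a\end{pmatrix},\quad z=\begin{pmatrix}x-3\\3-\bar x\end{pmatrix}.$$
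The generating function of the power sums is $(3-2xt+\bar xt^2)\sum h_kt^k$. It shows that the Frobenius twist $z^{(p)}$ equals $Mz$.

So $z^{(q)}=Pz$, where $P=M^{(p^{f-1})}\cdots M^{(p)}M$. On $G$ we have $z^{(q)}=\epsilon\Pi z$, where $\Pi=1$ for $\epsilon=1$ and $\Pi$ swaps the coordinates for $\epsilon=-1$. As above, $\det(P-\epsilon\Pi)$ gives
$$\sum_\lam c(\lam)\ch V_\lam=\det P-\operatorname{tr}(\Pi P)+\epsilon.$$

The identity $h_k\bar h_m=\sum_j\chi((k-j)\om_1+(m-j)\om_2)$ yields
$$\det M=\sum_\kappa|W((p-1)\rho-\kappa)|\,\chi(\kappa),$$
summed over the $p$-restricted weights. Use the known composition factors of the restricted Weyl modules of $SL_3$ \cite[II.8.20]{J2}. The coefficient $\hat c(\kappa)$ of $V_\kappa$ in $\det M$ is then $12$ if $\kappa_1+\kappa_2<p-2$, and $|W((p-1)\rho-\kappa)|$ otherwise.

Let $M_\kappa$ be the matrix of coefficients of $V_\kappa$ in $M$. For $\lam=\sum p^j\lam_j$ put $\hat c(\lam)=\prod\hat c(\lam_j)$. The coefficient of $V_\lam$ in $\det P-\operatorname{tr}(\Pi P)$ is
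$$\hat c(\lam)-\operatorname{tr}(\Pi M_{\lam_{f-1}}\cdots M_{\lam_0}).$$
The matrix $M_0$ is $\left(\begin{smallmatrix}3&3\\3&3\end{smallmatrix}\right)$ for $p>2$ and $\left(\begin{smallmatrix}3&2\\2&3\end{smallmatrix}\right)$ for $p=2$. This gives $c(0)$.

The column sums of $M_0$ are less than $\hat c(0)$. For $\kappa\neq0$, the matrix $M_\kappa$ has at most one non-zero row, with entries at most $\hat c(\kappa)/2$. Hence $c(\lam)\geq\hat c(\lam)/2$ for $\lam\neq0$, which settles the case $\hat c(\lam)\geq9$.

Let $\hat c(\lam)\in\{3,6\}$; the value $3$ means that $\mu$ is small. If $f>1$, some $\lam_j$ equals $(p-1)\rho$, and the trace is $0$. If $f=1$ and $\epsilon=-1$, the trace is a coefficient of $b$. It is $0$ when $\hat c=3$, and at most $2$ when $\hat c=6$. \epf

\section{The 1-PIM}

\begin{propo}\label{one}
Let $G$ be quasi-simple or $Sp(4,2)$.

$(1)$ If $l\geq3$, or if $l=2$ and $q\neq p$, then $c(0)>m_0(G)$.

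$(2)$ Let $l=2$ and $q=p$. Then $c(0)=1$ for $SL(3,2)$ and $c(0)=2$ for $Sp(4,3)$. For the other groups $SL(3,p)$ and $Sp(4,p)$ we have $c(0)\geq3$. For $G_2(p)$, $SU(4,p)$, $SU(5,p)$ and ${}^3D_4(p)$ we have $c(0)\geq N$.
\end{propo}

\pf The 1-PIM of the adjoint group restricts to that of $G$. We work in the adjoint group, whose torus has character group $\ZZ R/(Fr-1)\ZZ R$. Let $\Omega$ be the multiset of characters of this torus on $\Phi_0^U$. It has size $c(0)$, is $W_0$-invariant, and contains $0$. It also contains the corresponding multiset of each Levi subgroup. By Lemma \ref{wong}, if $q=p$ and $H^0(\nu)$ has a trivial factor, then $\nu$ contributes $\nu|_T$ to $\Omega$, and the contributions of different $\nu\in\Delta(G)\cap\ZZ R$ add up.

For $SL(2,Q)$ with $Q>p$, the forms of degree $2p-2$ embed in a principal series module and have a trivial factor. Hence
\begin{equation}\label{root}
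\pm(p-1)p^j\al_i\in\Omega\quad\text{if }i\in a,\ G_a=SL(2,Q),\ Q>p.
\end{equation}

\medskip
{\it Step 1: non-twisted groups with $q>2$ and $l\geq2$.} Distinct short roots are incongruent modulo $n\ZZ R$ for $n\geq3$. Modulo $2\ZZ R$ they are congruent only if they are opposite. There are at least $N$ short roots. If $q>p$, apply \eqref{root} with $n=(q-1)/(p-1)$. We get $c(0)\geq1+|\{\text{short roots}\}|>N$.

Let $q=p>2$ and $l\geq3$. By \eqref{s0} for a Levi subgroup of type $A_2$, the multiset $\Omega$ contains a $W$-orbit of roots. We take short roots except in type $B_r$. For $p\geq5$ the roots of this orbit are distinct modulo $p-1$, so $c(0)>N$.

For $SL(3,3)$ we have $c(0)=7$. The multiplicity of $0$ is odd, because $1_B^G=1+2\chi_{12}+St$. So each of the three non-zero characters of $T$ occurs twice. For $p=3$ we therefore again get $c(0)\geq1+|\{\text{short roots}\}|$, except in type $B_r$, where we get $c(0)\geq1+2\binom r2>2r$.

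\medskip
{\it Step 2: $l=2$ and $q=p$, except $Sp(4,2)$ and $SU(5,2)$.} The groups $SL(3,p)$ and $Sp(4,3)$ are covered by Proposition \ref{a2} and Section 3. For $Sp(4,p)$ with $p\geq5$, \eqref{s0} puts $2\al$ in $\Omega$ for every short root $\al$. This gives at least two non-zero elements.

For $G_2(p)$ we use Lemma \ref{sum}. If $p\geq7$, the six characters $4\al$, with $\al$ short, are distinct. If $p=5$, the orbit of $3\rho$ modulo $4$ has six elements. If $p=3$, the orbit of $\rho$ modulo $2$ has three elements. In addition $0$ occurs three times, since $Y_0$, $Y_{2\om_2}$ and its graph twist $Y_{2\om_1}$ all have trivial factors. So $c(0)\geq6$.

For $SU(5,p)$ with $p$ odd, the Levi factor $SU(3,p)$ gives $c(0)\geq5$.

For $SU(4,p)$ and ${}^3D_4(p)$, \eqref{root} gives two characters of order $p+1$, respectively six of order $p^2+p+1$. Together with $0$ these are $N-1$ elements, and we need one more. A weight fixed by the graph automorphism has order dividing $p-1$ on $T$. So it suffices to find such a weight $\nu\neq0$ for which $H^0(\nu)$ has a trivial factor.

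For $p=2$ take the highest root, since the Lie algebra has a non-zero centre. For $p\geq h$ use \eqref{s0}, and for ${}^3D_4(3)$ take $\rho$. Two groups remain. For ${}^3D_4(5)$ take $\nu=4\om_1$. On the torus of $SL(2,125)$ it has exponent $4$, while the seven known elements have exponents $0,\pm8,\pm40,\pm48$. For $SU(4,3)$, the character $1_B^G$ has a constituent of degree $21$. By Section 3 its reduction has a trivial factor, so $0$ occurs twice.

\medskip
{\it Step 3: $q=2$.} By Fong's lemma \cite{Fo}, non-trivial self-dual simple modules have even dimension. So the multiplicity of $1_G$ in a real Brauer character has the parity of the degree. In particular $[1_{P_K}^G:1_G]$ is odd.

Suppose that $\nu\neq0$ is fixed by the graph automorphism and vanishes on $K$, and that $H^0(\nu)$ has a trivial factor. By Lemma \ref{wong}, $1_{P_K}^G$ has at least two trivial factors, and hence at least three. Lemma \ref{std}(3) gives
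\begin{equation}\label{three}c(0)\geq3c_K(0).\end{equation}
A trivial factor exists if $H^0(\nu)$ is self-dual of odd dimension, and also for $\nu=\om_2$ in type $D_r$.

In type $A_r$ with $r\geq3$, a Levi factor made of copies of $SL(4,2)$ gives $c(0)\geq7^{\lfloor(r+1)/4\rfloor}\geq r+1$.

For $B_r(2)\cong C_r(2)$ with $r\geq2$, take $\nu=\om_1$ in type $B_r$, of dimension $2r+1$. By induction $c(0)\geq3^{r-1}$.

For $F_4(2)$, let $K$ be of type $B_3$. The character $1_{P_K}^G$ contains the reflection character, of odd degree $1377$ \cite[\S13.9]{Ca}. So \eqref{three} holds here too, and $c(0)\geq27$.

For $D_4(2)$, let $K$ be of type $A_3$. The module $H_K^0(\om_2)$ is simple of dimension $6$, and its induction to $G$ has a trivial factor by Lemma \ref{wong}. Lemma \ref{std}(3) gives $c(0)\geq7+5$.

For $D_r(2)$ with $r\geq5$, and ${}^2D_r(2)$ with $r\geq4$, apply \eqref{three} with $\nu=\om_2$. The bound triples when $r$ increases by $2$. The starting values are $7,12$ for $D_3,D_4$, and $3,4$ for ${}^2D_2=A_1(4)$ and ${}^2D_3={}^2A_3$. Hence $c(0)\geq2r$. In particular, $c(0)\geq21$ for $D_5(2)$ and $c(0)\geq36$ for $D_6(2)$.

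Further applications of \eqref{three} are:
$$\begin{array}{c|c|c|c|c}
G&\nu&\dim H^0(\nu)&G_K&c(0)\geq\\ \hline
D_7(2)&\om_4&1001&A_3(2)^2&147\\
E_7(2)&\om_1&133&D_6(2)&108\\
E_8(2)&\om_1&3875&D_7(2)&441\\
SU(5,2)&\om_2+\om_3&75&A_1(4)&9\\
{}^2E_6(2)&\om_4&2925&A_1(2)\times A_2(4)&33
\end{array}$$

Finally, for $E_6(2)$ let $K$ be of type $D_5$. The self-dual module $H^0(\om_4)$ of dimension $2925$ has a trivial factor. By Lemma \ref{wong}, so has $\Ind_{P_K}^GV$ for some composition factor $V$ of $H_K^0(\om_4)$. In the numbering of $D_5$, the highest weight of $V$ is $\om_1$ or $\om_3$. So $c_V\geq9$ by Theorem \ref{desc}, and $c(0)\geq21+9$.

\medskip
{\it Step 4: the remaining twisted groups.} We use $c(0)\geq c_K(0)$. If $l=2$ and $q>p$ is an integer, a factor $SL(2,q^2)$ or $SL(2,q^3)$ gives $c(0)\geq15$. For ${}^2F_4(q)$, the Suzuki factor gives $c(0)\geq31$.

For $SU(n,q)$ with $l\geq3$, the factor $SL(l,q^2)$ gives $c(0)\geq11$ and $c(0)\geq1+l(l-1)$. So $c(0)>n$. For ${}^2E_6(q)$ with $q>2$, the factor $SL(3,q^2)$ gives $c(0)\geq109$.

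For ${}^2D_r(q)$ with $q>2$, the factor $SL(r-1,q)$ gives $c(0)\geq1+(r-1)(r-2)$. This exceeds $2r$ if $r\geq5$. If $r=4$ and $q>p$, it gives $c(0)\geq11$. If $r=4$ and $q=p$, it gives seven characters of order dividing $p-1$, and \eqref{root} adds one of order $p+1$. \epf

\section{The minimal PIM's}

{\bf Proof of Theorems \ref{main} and \ref{class}.} For $l=1$ the results are contained in Lemma \ref{sl2} and Propositions \ref{suz} and \ref{a2}. So let $l\geq2$.

Small weights $\mu\in\Delta(G)$ always exist. One of the form $(Fr-1)\om$ exists exactly in cases $(a)$ and $(b)$. The groups $SL(3,2)$ and $Sp(4,3)$ are settled by Propositions \ref{ends} and \ref{one}, and $SL(4,2)$ by Section 3. So it suffices to prove Theorem \ref{class}(1), together with the following statement for all other groups.

\medskip
$(*)$ {\it If $\lam\neq\si$ and $\mu$ is not small, then $c(\lam)\geq m_0(G)$. The inequality is strict unless $l=2$ and $q=p$.}

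\medskip
For $\lam=0$ this is Proposition \ref{one}. Except in type ${}^2F_4$, we may then assume that $d(\lam)\leq N$. So $\lam$ is of type (I) or (II) in Proposition \ref{ends}, with $n_a\leq N+1$. Put $K=I\setminus\{a\}$. When $l=2$ and $\delta=1$, the weight $\lam$ is of both types, and we treat it as type (I).

\medskip
{\it Non-twisted groups.} Here $\om_a$ is minimal and $d(\lam)=N-\delta$. If $\mu$ is small, Lemma \ref{up} gives $c(\lam)=N-\delta$, as required. If $l=2$ and $q=p$, the bound $d(\lam)$ proves $(*)$, except for $G_2(p)$ with $\delta=1$.

Consider type (I), so that $\mu$ is a multiple of $\om_a$. If the multiplier has at least two non-zero digits, then $e(\lam)\geq2$ by Lemmas \ref{exc} and \ref{sl2}. Otherwise Lemma \ref{large} gives $(*)$, except in two cases with $q=p$ and $\om_a$ a long root.

The first is $F_4(p)$ with $\mu=y\om_1$. Lemma \ref{large} for the Levi factor $B_3(p)$ gives $e(\lam)\geq5$. The second is $G_2(p)$ with $\lam=(p-1)\om_1$, where we need $e(\lam)\geq1$. For $p=3$, the graph automorphism reduces this to the short root case. For $p\geq5$, Lemmas \ref{sum} and \ref{wong} give a non-trivial character of $T$ on $\Phi_\lam^U$, whereas $T$ acts trivially on $Y_\lam^U$.

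Consider type (II). If $q>p$, then $e(\lam)\geq c_K(0)-1\geq2$. Let $q=p$ and $l\geq3$. By Proposition \ref{one} the same holds, unless $G_K$ is $SL(3,2)$ or $Sp(4,3)$. The first case means $G=SL(4,2)$. In the second, $W_0$ is of type $B_3$. By \eqref{mackey}, $Y_\lam^{U_K}$ then has two one-dimensional summands, so again $e(\lam)\geq2$. Thus $c(\lam)>N$.

\medskip
{\it Twisted groups other than ${}^2F_4(q)$, type $(\mathrm I)$.} The possible $a$ are listed below, each with a choice of $b\in I$.
$$\begin{array}{c|c|c|c|c}
G&a&n_a&b&t\\ \hline
SU(n,q)&\{1,n-1\}&2l&a&2\\
{}^2D_r(q)&\{1\}&2r-2&a&2\\
{}^2D_4(q)&\{3,4\}&8&a&4\\
{}^3D_4(q)&\{1,3,4\}&6&a&2\\
{}^2E_6(q)&\{1,6\}&24&a&8\\ \hline
SU(4,q)&\{2\}&4&\{1,3\}&1\\
{}^3D_4(q)&\{2\}&6&\{1,3,4\}&2\\
{}^2E_6(q)&\{2\}&24&\{1,6\}&6\\ \hline
SU(2l+1,q),\ l=2,3&\{l,l+1\}&2^l&a&2^{l-1}
\end{array}$$
Here $t/n_a$ is the proportion of $W_0$-conjugates of the relative simple root $b$ in which $a$ has coefficient $1$. So there are $t$ weights $\gamma\in W_0\mu$ whose coordinates at $b$ are those of $\mu$ at $a$. They may be permuted, and they are repeated $|b|$ times if $a$ is a single node.

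In the first five rows, $\mu$ is small exactly when its coordinates have a single non-zero digit in total. In the next three rows, $\gamma$ always has at least two non-zero digits at $b$. So if $\mu$ is not small, Lemmas \ref{orb} and \ref{sl2} give
$$c(\lam)\geq n_a-1+2t>N.$$

In the last row, Proposition \ref{a2} gives $e_a(\lam)\geq1$ if $\delta=0$, and $e_a(\lam)\geq4$ if $\delta=1$ and $q>2$. In both cases $c(\lam)>2l+1$. If $\delta=1$ and $q=2$, use $b=\{1,2l\}$ instead. Then $e(\lam)\geq e_b(0)=2$, so $c(\lam)\geq2^l+1$. This proves $(*)$.

\medskip
{\it Twisted groups other than ${}^2F_4(q)$, type $(\mathrm{II})$.} Let $l\geq3$. Then $c(\lam)\geq n_a-\delta+c_K(0)-1$, and we use Propositions \ref{one} and \ref{a2}.

For $SU(n,q)$ we have $c_K(0)\geq4$. For ${}^2E_6(q)$ we have $c_K(0)\geq7$. For ${}^2D_r(q)$ with $a=\{1\}$ we have $c_K(0)\geq4$, and $c_K(0)\geq15$ if $q>p$. For ${}^2D_4(q)$ with $a=\{3,4\}$ and $q>2$ we have $c_K(0)\geq7$. These bounds prove $(*)$.

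There remains ${}^2D_4(2)$ with $a=\{3,4\}$. If $\delta=0$, then $d(\lam)=8>m_0(G)$. If $\delta=1$, then $Y_\lam\oplus1_G=1_{P_K}^G$. So $Y_\lam^{U_a}$ has $|W_a\backslash W_0/W_K|-1=3$ trivial summands, and $e(\lam)\geq6$.

Now let $l=2$, $K=\{b\}$ and $\delta=0$. The double cosets of $1$ and of the longest element give two one-dimensional summands of $Y_\lam^{U_b}$. So $c(\lam)\geq n_a+4>N$, unless $G_b$ is $SL(2,p)$ or $SU(3,2)$. In those cases $q=p$, and we need only $c(\lam)\geq N$.

For $SU(4,p)$ we have $d(\lam)=4$. For $SU(5,2)$, Lemma \ref{orb} with $\gamma=s_a\mu^a$ gives $e(\lam)\geq1$, so $c(\lam)\geq5$. For ${}^3D_4(p)$ we need $e(\lam)\geq2$, and we apply Lemma \ref{orb} at the orbit $a=\{1,3,4\}$. If $\mu^a$ has at least two non-zero coordinates, take $\gamma=\mu^a$. Otherwise $\mu^a=y\om_1$ up to triality, and we take $\gamma=s_bs_a\mu^a=y(\om_3+\om_4-\om_2)$.

\medskip
{\it The groups ${}^2F_4(q)$.} Write $Fr=\tau^f$, where $\tau^2=2$ on $X$ and $f\geq3$. Let $G_a=SL(2,q^2)$ and $G_b={}^2B_2(q)$. Write $(x,y)$ for $x\om_4+y\om_3$, with $x,y\in\ZZ[\tau]$. The coordinates of $\mu$ are sums of distinct powers $\tau^i$ with $0\leq i<f$, which we call digits. We have
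$$s_a(x,y)=(-x,x+y),\qquad s_b(x,y)=(x+(2+\tau)y,-y).$$
By Proposition \ref{suz}, $e_b[\gamma]\geq2$ always. Also $e_b[\gamma]\geq12$ if the second coordinate of $\gamma$, reduced modulo $\tau^f-1$, has at least two digits.

If $b\in Z$, then $c(\lam)\geq31$. If $Z=\emptyset$ and $S=I$, then $Y_\lam=M(\lam)$, and \eqref{mackey} gives $c(\lam)\geq16+8\cdot2$.

Suppose that $b\in S\setminus Z$ and $a\notin S\setminus Z$. The weights in Lemma \ref{orb}, taken from the orbit of $(0,y)$, have second coordinates $y,y,(1+\tau)y,(1+\tau)y$. One of $y$ and $(1+\tau)y$ has at least two digits. So $c(\lam)\geq8+24+4$.

Finally let $S=\{a\}$. The second coordinates are $x,x,\tau x$. If $x$ has at least two digits, then $c(\lam)\geq7+36$. Otherwise $\mu$ is small, and $c(\lam)\geq8+6$. This completes the proof of $(*)$.

\medskip
{\it Small weights for twisted groups.} Every PIM other than $St$ has $c>N/2$. For non-small $\mu$ this follows from $(*)$. For small $\mu$ it follows from $d(\lam)=n_a-\delta$, or from the bound $14$ just obtained for ${}^2F_4(q)$. So the module $\Psi$ of Lemma \ref{up} has only one indecomposable summand other than $St$.

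In these groups $\om$ is a shortest non-zero weight, after the reduction at the start of Section 6. Hence $\Psi=\Phi_\lam\oplus St^{\oplus\delta}$ and $c(\lam)=N-\delta$. \epf

Remark. In particular $m({}^3D_4(2))=8$, attained by the tensor product of $St$ with an $8$-dimensional module. The value $15$ recorded for this group in the arXiv version of \cite{Z1} is too large.

\end{document}
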